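# THE $\bar\partial$-EQUATION IN THIN TUBES WITHOUT LOSS OF RADIUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the $\bar\partial$-equation on the whole tube of radius $\delta$ around a totally real $\mathcal C^{1,1}$-submanifold of $\mathbf C^n$, with $L^r$ and Hölder estimates which gain the factor $\delta$. For $n\ge2$ these are the only closed $\mathcal C^1$-submanifolds with this property. In fact, a closed totally real $\mathcal C^1$-submanifold whose thin tubes are pseudoconvex is of class $\mathcal C^{1,1}$. For less regular submanifolds we find the optimal loss of radius in terms of the modulus of continuity of the tangent planes. In the class $\mathcal C^{1,\alpha}$ it has order $\delta^{(1+\alpha)/(1-\alpha)}$.

## 1. The results.

Throughout the paper $M\subset\mathbf C^n$ is a compact $\mathcal C^1$-submanifold of real dimension $m\ge1$. We call it *closed* if it has no boundary, and *totally real* if $T_aM\cap iT_aM=\{0\}$ for all $a\in M$. We write $d_M$ for the Euclidean distance to $M$, and $\mathcal T_\delta=\mathcal T_\delta M=\{d_M<\delta\}$.

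Let $M$ be closed and totally real, and fix $0<c<1$. Forstnerič, Løw and Øvrelid [FLØ, Theorem 1.1] proved that, for small $\delta$, a $\bar\partial$-closed $(p,q)$-form $u$ of class $\mathcal C^l$ on $\mathcal T_\delta$ ($q\geq1$) equals $\bar\partial v$ on $\mathcal T_{c\delta}$, where
$$\|\partial^\alpha v\|_{L^\infty(\mathcal T_{c\delta})}\le C\big(\delta\|\partial^\alpha u\|_{L^\infty(\mathcal T_\delta)}+\delta^{1-|\alpha|}\|u\|_{L^\infty(\mathcal T_\delta)}\big),\qquad|\alpha|\le l.\tag{1.1}$$
Here $C$ depends on $c$. We shall determine how much of the tube really has to be given up.

Let $\omega\colon\mathbf R_+\to\mathbf R_+$ be continuous, concave, nondecreasing and bounded, with $\omega(0)=0$ and $\omega\not\equiv0$. We say that $M$ is *of class* $\mathcal C^{1,\omega}$ if it has local parametrizations, by balls or half-balls, whose differentials have modulus of continuity $O(\omega)$. Every compact $\mathcal C^1$-submanifold is of class $\mathcal C^{1,\omega}$ for some $\omega$. Put
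$$\lambda(\delta)=\sup_{t\ge0}\big(t\,\omega(t)-t^2/\delta\big).\tag{1.2}$$
We always have $\lambda(\delta)=o(\delta)$ as $\delta\to0$.

For an integer $s\ge0$, $\mathcal C^s(D)$ denotes the space of functions whose weak derivatives of order at most $s$ are bounded on $D$. For other $s>0$ it is the usual Hölder space. The Hölder–Zygmund space $\Lambda^s(D)$ equals $\mathcal C^s(D)$ for noninteger $s$, and is defined by second differences for integer $s$. Norms of forms are taken coefficientwise. A subscript $\delta$ means that the norm is computed for the coefficients $u_{IJ}(\delta z)$ on $\delta^{-1}D$. For instance,
$$\|u\|_{\mathcal C^l(D),\delta}=\sum_{|\alpha|\le l}\delta^{|\alpha|}\|\partial^\alpha u\|_{L^\infty(D)}.$$

**1.1 Theorem.** *Let $M\subset\mathbf C^n$ be a compact totally real submanifold of class $\mathcal C^{1,\omega}$, with or without boundary. There are positive constants $\delta_0,K,C$ and $C_s$ $(s\ge0)$ with the following property. For each $0<\delta\le\delta_0$ there is a pseudoconvex open set $D_\delta$ with*
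$$\mathcal T_{\delta-\lambda(K\delta)}\subset D_\delta\subset\mathcal T_\delta,\tag{1.3}$$
*and a linear operator $S_\delta$ on the $\bar\partial$-closed $(p,q)$-forms $u$ with coefficients in $L^1(D_\delta)$ $(p\ge0,\ q\ge1)$, such that $\bar\partial S_\delta u=u$ on $D_\delta$ and*
$$\|S_\delta u\|_{L^r(D_\delta)}\le C\delta\,\|u\|_{L^r(D_\delta)},\qquad1\le r\le\infty,\tag{1.4}$$
$$\|S_\delta u\|_{\Lambda^{s+1/2}(D_\delta),\delta}\le C_s\delta\,\|u\|_{\mathcal C^s(D_\delta),\delta},\qquad s\ge0.\tag{1.5}$$

Taking $\omega(t)=\min\{t^\alpha,1\}$ in the first two cases below, we obtain:

**1.2 Corollary.** *Let $M$ be compact and totally real.*

(a) *If $M$ is of class $\mathcal C^{1,1}$, then $D_\delta=\mathcal T_\delta$ for small $\delta$. Thus (1.4) and (1.5) hold on the whole tube.*

(b) *If $M$ is of class $\mathcal C^{1,\alpha}$, $0<\alpha<1$, then $D_\delta$ contains the tube of radius $\delta-C\delta^{(1+\alpha)/(1-\alpha)}$.*

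(c) *If $M$ is of class $\mathcal C^1$, then $D_\delta\supset\mathcal T_{c\delta}$ for every $c<1$ and all $\delta\le\delta_0(c)$. The constants in the estimates do not depend on $c$.*

For $q=1$, Theorem 1.1 of [FLØ] also bounds one more derivative when a more regular solution is known to exist. This extends to every degree and up to the boundary. We write $\operatorname{osc}(f,\delta)=\sup\{|f(z)-f(z')|:|z-z'|\le\delta\}$.

**1.3 Corollary.** *In theorem 1.1, suppose that $u=\bar\partial v_0$, where $v_0$ is $l+1$ times continuously differentiable on $D_\delta$. Then $\bar\partial v=u$ has a solution on $D_\delta$ with*
$$\|\nabla^{l+1}v\|_{L^\infty(D_\delta)}\le C_l\big(\operatorname{osc}(\nabla^{l+1}v_0,\delta)+\delta^{-l}\|u\|_{L^\infty(D_\delta)}\big).$$

The next theorem decides exactly when one can take $c=1$.

**1.4 Theorem.** *For a closed $\mathcal C^1$-submanifold $M\subset\mathbf C^n$, $n\ge2$, the following are equivalent.*

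(a) *There is a constant $C$ such that, for all small $\delta$ and all $q\ge1$, every bounded $\bar\partial$-closed $(0,q)$-form $u$ on $\mathcal T_\delta$ equals $\bar\partial v$ on $\mathcal T_\delta$, with $\|v\|_{L^\infty(\mathcal T_\delta)}\le C\delta\|u\|_{L^\infty(\mathcal T_\delta)}$.*

(b) *$M$ is totally real, and $\mathcal T_\delta$ is pseudoconvex for all small $\delta$.*

(c) *$M$ is totally real and of class $\mathcal C^{1,1}$.*

Finally, the loss in (1.3) is optimal in every class $\mathcal C^{1,\omega}$, apart from the value of $K$. This remains so even if no estimate is required.

**1.5 Theorem.** *Let $n\ge2$ and $1\le m\le n$, and assume that $\omega(t)/t\to\infty$ as $t\to0$. There is a closed, $m$-dimensional, totally real submanifold $M\subset\mathbf C^n$ of class $\mathcal C^{1,\omega}$ with the following property. For every small $\delta$ there is a smooth $\bar\partial$-closed $(0,1)$-form near $\overline{\mathcal T}_\delta$ which is not $\bar\partial$-exact on $\mathcal T_{\delta-\lambda(\delta/4800)}$.*

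*Remarks.* 1. The right hand side of (1.5) involves all derivatives of $u$ up to the given order, whereas (1.1) involves a single one. On $\mathcal T_{c\delta}$ our solution also satisfies (1.1); see the remark in sect. 3. We do not claim the single-derivative form up to the boundary.

2. Theorem 1.5 gives optimality within each class $\mathcal C^{1,\omega}$. It does not compute the least possible loss for each individual $M$.

3. Theorem 1.4 fails for $n=1$. In that case a bounded form on $\mathcal T_\delta$ may be extended by zero and solved on $D_{2\delta}$, so (a) holds for every $\mathcal C^1$-curve.

Section 2 contains the construction of $D_\delta$ and of a support function. Theorem 1.1 and corollary 1.3 are proved in sect. 3, which ends with remarks on earlier work. In sect. 4 we describe an obstruction to solvability and prove theorem 1.5. Theorem 1.4 is proved in sect. 5.

## 2. Geometric preliminaries.

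We denote the real inner product on $\mathbf C^n$ by $z\cdot w$ and the Hermitian one by $\langle z,w\rangle$. For $a\in M$, let $P_a$ be the orthogonal projection onto the real normal space $N_a=(T_aM)^\perp$.

Let $M$ be as in theorem 1.1. By total reality there is a number $0<\kappa\le1/20$ such that
$$\tfrac12\big(|P_ah|^2+|P_a(ih)|^2\big)\ge3\kappa|h|^2\qquad(a\in M,\ h\in\mathbf C^n).\tag{2.1}$$
Since $M$ is compact and of class $\mathcal C^1$,
$$|P_a(b-b')|=o(|b-b'|)\quad\text{as }b,b'\in M\text{ tend to }a,\text{ uniformly in }a.\tag{2.2}$$
Taking the midpoint of two parameter values in a local parametrization, we also get
$$d_M\big(\tfrac12(a+b)\big)\le C|a-b|\,\omega(|a-b|)\qquad(a,b\in M).\tag{2.3}$$

The function $\lambda$ is nondecreasing and satisfies
$$K\lambda(\delta)\le\lambda(K\delta)\quad(K\ge1),\qquad\lambda(\delta)=o(\delta).\tag{2.4}$$
For the first property, replace $t$ by $Kt$ in the supremum defining $\lambda(K\delta)$. For the second, note that only values $t\le\delta\omega(t)$ contribute to (1.2). Hence $\lambda(\delta)\le\delta\,\omega(\delta\sup\omega)^2$.

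In this section and the next we work with the dilated manifold $M_\delta=\delta^{-1}M$, and $d$ denotes the distance to $M_\delta$. A large number $L\ge10$ will be fixed in sect. 3, and $\delta$ is always small in terms of $L$. Constants called $C$ are independent of $L$ and $\delta$, unless otherwise stated. Constants implied by $\lesssim$ may depend on $L$ and on the orders of the derivatives involved, but not on $\delta$.

**2.1 Lemma.** (A defining function.) *There is a number $K=K(L)$ such that for all small $\delta$ there is a $\mathcal C^{1,1}$-function $\rho$ on $\{d<2L\}$ satisfying*

(i) $d^2\le\rho\le d^2+\lambda(K\delta)/\delta\le d^2+\kappa$;

(ii) $2|P_ah|^2-\kappa|h|^2\le D^2\rho(z)(h,h)\le2|h|^2$ *for all $a\in M_\delta$, all $h\in\mathbf C^n$, and almost all $z\in B(a,2L)$.*

*Proof.* Put $\Delta_hf(z)=f(z+h)+f(z-h)-2f(z)$. Fix $0<\epsilon\le1/8$; it will be chosen as a small multiple of $\kappa$.

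Let $a\in M_\delta$, $|z-a|\le3L$ and $|h|\le1$. Choose points $b_\pm\in M_\delta$ nearest to $z\pm h$, and write $b_\pm=c\pm w$. Then $|b_\pm-a|\le8L$, $|z-c|\le4L$ and $d(c)\le|w|\le8L$. Therefore
$$d(z+h)^2+d(z-h)^2=2|z-c|^2+2|h-w|^2,\qquad d(z)^2\le|z-c|^2+16L\,d(c).$$
By (2.3) and (1.2), for every $K_1>0$ we have
$$d(c)\le C\big(|w|^2/K_1+\lambda(K_1\delta)/\delta\big).$$
Choose $K_1=32CL/\epsilon$ and set $e=32CL\,\lambda(K_1\delta)/\delta$. Then
$$\Delta_hd^2(z)\ge2|h-w|^2-\epsilon|w|^2-e.$$
If $|w|\ge4|h|$, the right hand side is at least $2|h|^2-e$. If $|w|\le4|h|$, we use that $|P_aw|\le\epsilon|w|$ for small $\delta$, by (2.2). This gives $|h-w|^2\ge|P_ah|^2-8\epsilon|h|^2$. In both cases we obtain the first of the inequalities
$$2|P_ah|^2-32\epsilon|h|^2-e\le\Delta_hd^2(z)\le2|h|^2.\tag{2.5}$$
The second holds because $d^2-|z|^2$ is concave.

Let $\psi\ge0$ be a smooth even function of integral one, supported in the unit ball, and let $\psi_\ell=\ell^{-2n}\psi(\cdot/\ell)$. Suppose that $0<\ell\le1/2$ and $e\le\epsilon^2\ell^2$, and put $\varphi_\ell=d^2*\psi_\ell$. Since $\psi$ is even,
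$$\varphi_\ell-d^2=\tfrac12\int\Delta_hd^2\;\psi_\ell(h)\,dV(h),\qquad D^4\varphi_\ell=\tfrac12\int\Delta_hd^2\;D^4\psi_\ell(h)\,dV(h).$$
So (2.5) gives $|\varphi_\ell-d^2|\le3\ell^2$ and $|D^4\varphi_\ell|\le C\ell^{-2}$.

The function $\varphi_\ell$ also satisfies (2.5). For $|h|=\sqrt\epsilon\,\ell$ we have $e\le\epsilon|h|^2$ and
$$|\Delta_h\varphi_\ell-D^2\varphi_\ell(h,h)|\le C\ell^{-2}|h|^4=C\epsilon|h|^2.$$
By homogeneity, $D^2\varphi_\ell(h,h)\ge2|P_ah|^2-C\epsilon|h|^2$ on $B(a,2L)$ for all $h$. The upper bound $2|h|^2$ follows again from concavity. Thus $\varphi_\ell$ satisfies (ii) once $C\epsilon\le\kappa$.

If $e=0$, we let $\ell\to0$ and take $\rho=d^2$. If $e>0$, we take $\ell=\sqrt e/\epsilon$, which tends to zero with $\delta$, and put $\rho=\varphi_\ell+3\ell^2$. Then $0\le\rho-d^2\le6e/\epsilon^2$, and (i) follows from (2.4). ♠

We set
$$\sigma=\rho-1,\qquad D=\{\sigma<0\},\qquad D_\delta=\delta D.$$
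Property (i) implies (1.3). By (ii) and (2.1), $\rho$ is plurisubharmonic, so $D$ is pseudoconvex.

We record some uniform properties of $D$. By (i) and (ii), $|\nabla\rho|\le C(1+d)$. Suppose that $\rho(z)\ge1/2$, and let $a\in M_\delta$ be nearest to $z$. Then $d(z)^2\ge9/20$ and
$$\kappa\ge\rho(a)\ge\rho(z)+\nabla\rho(z)\cdot(a-z)-\tfrac12\kappa\,d(z)^2.$$
It follows that $|\nabla\rho|\ge1/4$ on $\{\sigma\ge-1/2\}$. Hence $\partial D$ is of class $\mathcal C^{1,1}$, with constants independent of $\delta$ and $L$. Moreover, $|\sigma|$ is comparable to the distance to $\partial D$ on $\{d\le L+1\}$, uniformly in $\delta$.

By (2.2), $M_\delta\cap B(a,2L)$ lies within distance one of an $m$-plane. Therefore
$$\operatorname{vol}\big(\{d\le2\}\cap B(z,L)\big)\le CL^m\qquad\text{if }d(z)\le2.\tag{2.6}$$

From now on $\eta=\zeta-z$.

**2.2 Lemma.** (A support function.) *For $z\in D$ and $|\eta|\le L$ there are functions $W_j(\zeta,z)$, $1\le j\le n$, Lipschitz in $\zeta$ and complex affine in $z$, such that*
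$$|W|\le C(1+|\eta|),\qquad|\nabla_\zeta W|+|\nabla_zW|\le C,\qquad|\nabla_z\nabla_\zeta W|\le C/L,$$
*and such that $\Phi=\sum W_j\eta_j$ satisfies*
$$\operatorname{Re}\Phi\ge\sigma(\zeta)-\sigma(z)+\kappa|\eta|^2,\qquad\Phi=2\sum_j\frac{\partial\rho}{\partial\zeta_j}(\zeta)\,\eta_j+O(|\eta|^2).\tag{2.7}$$

*Proof.* Write $|P_ah|^2$ as the sum of the Hermitian form on the left of (2.1) and $\operatorname{Re}Q^a(h)$. Here $Q^a$ is a complex quadratic form which depends continuously on $a\in M$.

Approximate $a\mapsto Q^a$ within $\kappa/2$ by a smooth field of complex quadratic forms on $\mathbf C^n$, and compose this field with $\zeta\mapsto\delta\zeta$. For small $\delta$ we obtain a field $Q_\zeta(h)=\sum Q_{jk}(\zeta)h_jh_k$ with $|\nabla Q_{jk}|\le1/L$ and
$$|Q_\zeta(h)-Q^a(h)|\le\kappa|h|^2\qquad(a\in M_\delta,\ |\zeta-a|\le2L).$$
Set
$$W_j=2\frac{\partial\rho}{\partial\zeta_j}(\zeta)-\sum_kQ_{jk}(\zeta)\eta_k.$$
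The bounds for $W$ and the second part of (2.7) are clear. If $a\in M_\delta$ is nearest to $z$, the segment $[z,\zeta]$ lies in $B(a,2L)$, and lemma 2.1 (ii) gives
$$\rho(z)\ge\rho(\zeta)-\nabla\rho(\zeta)\cdot\eta+|P_a\eta|^2-\tfrac12\kappa|\eta|^2.$$
Together with (2.1) this proves the first part of (2.7). ♠

## 3. Solving the $\bar\partial$-equation up to the boundary.

It suffices to treat $(0,q)$-forms, and to construct on $D$ an operator $S$ satisfying (1.4) and (1.5) with $\delta$ replaced by $1$. Undoing the dilation then produces the factor $\delta$.

The diameter of $D$ tends to infinity as $\delta\to0$. We therefore truncate the kernels at distance $L$ from the diagonal, and remove the resulting error by a Neumann series.

We use Stein's extension theorem [St, Ch. VI, Theorem 5]. An open set with uniformly Lipschitz boundary has a linear extension operator $E$ which is bounded on all Sobolev spaces $W^{l,r}$, $l\ge0$, $1\le r\le\infty$. The bounds depend only on $l$, $r$ and the constants of the Lipschitz charts. By interpolation $E$ is bounded on every $\mathcal C^s$, and its $L^r$-norms are bounded uniformly in $r$. We apply this to $D$, with bounds independent of $\delta$ and $L$. After multiplying by a cut-off function we may assume that $\operatorname{supp}Eu\subset\{d\le2\}$.

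*Construction of the operator.* Let $\bar\partial=\bar\partial_\zeta+\bar\partial_z$, and put
$$\beta_0=\frac{\sum\bar\eta_j\,d\zeta_j}{2\pi i\,|\eta|^2},\qquad\beta_1=\frac{\sum W_j\,d\zeta_j}{2\pi i\,\Phi},$$
$$\Omega_j=\beta_j\wedge(\bar\partial\beta_j)^{n-1},\qquad\Omega_{01}=\beta_0\wedge\beta_1\wedge\sum_{j+k=n-2}(\bar\partial\beta_0)^j\wedge(\bar\partial\beta_1)^k.$$
For $n=1$ we have $\Omega_{01}=0$. A kernel $\Omega$ acts on forms by $(\Omega f)(z)=\int_\zeta\Omega\wedge f$, so that
$$\bar\partial(\Omega f)=(\bar\partial\Omega)f+(-1)^{\deg\Omega}\,\Omega(\bar\partial f).$$
We recall two classical identities (see [CS, sect. 11.1]). The Bochner–Martinelli–Koppelman formula says that the current $\bar\partial\Omega_0$ acts as the identity on $(0,q)$-forms. Where $\Phi\ne0$ we have
$$\bar\partial\Omega_{01}=\Omega_0-\Omega_1.\tag{3.1}$$
For our Lipschitz map $W$, (3.1) holds in the sense of distributions, as one sees by mollifying $\partial\rho$. In particular $\bar\partial_\zeta\Omega_{01}=\Omega_0-\Omega_1-\bar\partial_z\Omega_{01}$ is locally bounded where $\Phi\neq0$. No further $\zeta$-derivatives will be needed.

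Since $\beta_j\wedge\beta_j=0$, the denominators in these kernels are not differentiated. Hence the coefficients of $\Omega_{01}$ are linear combinations of terms
$$\frac{\bar\eta_i\,W_j\,J_k}{|\eta|^{2(n-1-k)}\,\Phi^{k+1}},\qquad0\le k\le n-2,\tag{3.2}$$
where $J_k$ is a product of $k$ first order $\zeta$-derivatives of $W$. The coefficients of $\Omega_1$ are linear combinations of terms $W_jJ_{n-1}\Phi^{-n}$.

Choose a smooth function $\chi(\eta)$ which equals $1$ for $|\eta|\le L/2$, vanishes for $|\eta|\ge L$, and satisfies $|\nabla^j\chi|\le C_jL^{-j}$. Choose also a smooth function $\theta$ on $\mathbf R$ which equals $1$ on $[-1/4,\infty)$ and $0$ on $(-\infty,-1/2]$. For $z\in D$ put
$$t=-\sigma(z),\qquad\theta_t(\zeta)=\theta(\sigma(\zeta)/t),\qquad Z_z=\{\zeta:|\eta|\le L,\ \sigma(\zeta)\ge-t/2\}.$$
By (2.7),
$$|\sigma(\zeta)|+t+|\operatorname{Im}\Phi|+|\eta|^2\lesssim|\Phi|\lesssim|\eta|\qquad(\zeta\in Z_z).\tag{3.3}$$
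We assume that $\kappa L^2\ge8$. Then (2.7) also gives
$$|\Phi|\ge\tfrac12\kappa|\eta|^2\qquad(z\in D,\ L/2\le|\eta|\le L).\tag{3.4}$$

Let $u$ be a $\bar\partial$-closed $(0,q)$-form with coefficients in $L^1(D)$, $q\ge1$, and let $f=Eu$. Define on $D$
$$Vf(z)=-\int_\zeta\bar\partial_\zeta(\theta_t\chi\Omega_{01})\wedge f,\qquad Hu=(\chi\Omega_0)f+Vf,$$
$$Ru=\Gamma f,\qquad\Gamma=-\bar\partial\chi\wedge\Omega_0-\bar\partial_\zeta(\bar\partial\chi\wedge\Omega_{01}).$$
Since $\bar\partial f=0$ in $D$, the value $Vf(z)$ does not change if $\theta_t$ is replaced by another cut-off function which equals $1$ near the complement of $D$ and on whose support $\Phi(\cdot,z)\ne0$. We may therefore keep $\theta_t$ fixed while $z$ varies near a given point. In particular $Vf$ is smooth in $D$, and its derivatives are obtained by differentiating $\chi\Omega_{01}$ alone.

**3.1 Lemma.** *We have $u=\bar\partial Hu+Ru$ on $D$.*

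*Proof.* We work near a fixed point of $D$, with $\theta_t$ fixed. By mollification we may assume that $f$ is smooth and that $\theta_t=1$ near the support of $g=\bar\partial f$. Integration by parts gives
$$Vf=(\chi\Omega_{01})g,\qquad(\bar\partial\chi\wedge\Omega_{01})g=\big(\bar\partial_\zeta(\bar\partial\chi\wedge\Omega_{01})\big)f.$$
The Bochner–Martinelli–Koppelman formula gives
$$f=\bar\partial\big((\chi\Omega_0)f\big)+(\chi\Omega_0)g-(\bar\partial\chi\wedge\Omega_0)f.$$
For $\zeta$ near the support of $g$, (3.1) shows that
$$\chi\Omega_0=\bar\partial(\chi\Omega_{01})-\bar\partial\chi\wedge\Omega_{01}+\chi\Omega_1.$$
The kernel $\Omega_1$ has bidegree $(n,n-1)$ in $\zeta$, because $W$ is holomorphic in $z$. The form $g$ has degree $q+1\ge2$, so $\Omega_1\wedge g=0$. As $\bar\partial g=0$, we get
$$(\chi\Omega_0)g=\bar\partial(Vf)-(\bar\partial\chi\wedge\Omega_{01})g,$$
and the lemma follows. ♠

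**3.2 Lemma.** *For $1\le r\le\infty$ we have $\|Ru\|_{L^r(D)}\le CL^{-n}\|u\|_{L^r(D)}$. Moreover, $\|Ru\|_{\mathcal C^s(D)}\lesssim\|u\|_{L^\infty(D)}$ for all $s\ge0$.*

*Proof.* The kernel $\Gamma$ is supported where $L/2\le|\eta|\le L$. There, lemma 2.2, (3.2) and (3.4) give
$$|\Omega_{01}|\le CL^{2-2n},\qquad|\nabla_z\Omega_{01}|+|\Omega_0|+|\Omega_1|\le CL^{1-2n}.$$
By (3.1), $|\Gamma|\le CL^{-2n}$. By (2.6), the integral of $|\Gamma|$ over $\{d\le2\}$ in either variable is at most $CL^{m-2n}\le CL^{-n}$. Schur's test proves the first claim. The second holds because all $z$-derivatives of $\Gamma$ are bounded independently of $\delta$. ♠

We now fix $L$ so large that $CL^{-n}\le1/2$ in lemma 3.2.

*Proof of the estimates.* In estimating $V$ we may assume $n\ge2$. Put $G_k=|\Phi|^{-1-k}|\eta|^{3-2n}$. By (3.3), each $z$-derivative of the kernels costs at most a factor $|\Phi|^{-1}$ on $Z_z$. Thus (3.1), (3.2) and (3.3) give
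$$|\nabla_z^k(\chi\Omega_{01})|\lesssim G_k,\qquad|\bar\partial_\zeta\nabla_z^k(\chi\Omega_{01})|\lesssim G_{k+1}\lesssim\frac{G_k}{|\sigma(\zeta)|+t}\qquad(\zeta\in Z_z).\tag{3.5}$$

**3.3 Lemma.** *For measurable $F\ge0$ and integers $k\ge0$,*
$$\int_{Z_z}F(\sigma(\zeta))\,G_k\,dV(\zeta)\lesssim\int_{-t/2}^{x_0}F(x)\,(|x|+t)^{\min\{0,\,1/2-k\}}\,dx,$$
*where $x_0$ depends only on $L$. For fixed $\zeta$, the integral of $F(t)G_k$ over the points $z\in D$ with $\zeta\in Z_z$ and $t\le1/2$ is $\lesssim\int_0^{1/2}F(t)\,t^{\min\{0,\,1/2-k\}}\,dt$.*

*Proof.* Fix a small constant $\eta_0>0$. Where $|\eta|\ge\eta_0$ or $t\ge\eta_0$, (3.3) shows that $G_k\lesssim1$, and the coarea formula applies.

On the remaining set we use the coordinates
$$x=\sigma(\zeta),\qquad y=\operatorname{Im}\sum_j\frac{\partial\rho}{\partial z_j}(z)\,\eta_j,\qquad\eta'\in\mathbf C^{n-1},$$
where $\eta'$ is the projection of $\eta$ onto the complex tangent space of the level set of $\rho$ at $z$. These coordinates are uniformly bi-Lipschitz. By (2.7) and (3.3), $|\Phi|\gtrsim|x|+t+|y|+|\eta'|^2$. Also $|\eta|^{3-2n}\le|\eta'|^{3-2n}$. Using polar coordinates in $\eta'$, the integral over $(y,\eta')$ is therefore bounded by a constant times
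$$\int_0^1\!\!\int_0^1(|x|+t+y+\varrho^2)^{-1-k}\,dy\,d\varrho\lesssim(|x|+t)^{\min\{0,\,1/2-k\}}.$$
The second statement is proved in the same way, with the roles of $z$ and $\zeta$ exchanged. ♠

In particular, for $s\ge0$ and $k>s+1/2$,
$$\int_{Z_z}(|\sigma(\zeta)|+t)^{s-1}\,G_k\,dV(\zeta)\lesssim t^{s+1/2-k}.\tag{3.6}$$

**3.4 Lemma.** *For $\bar\partial$-closed forms $u$,*
$$\|Hu\|_{L^r(D)}\lesssim\|u\|_{L^r(D)}\quad(1\le r\le\infty),\qquad\|Hu\|_{\Lambda^{s+1/2}(D)}\lesssim\|u\|_{\mathcal C^s(D)}\quad(s\ge0).$$

*Proof.* The operator $\chi\Omega_0$ is a convolution with fixed kernels $\chi(\eta)\bar\eta_j|\eta|^{-2n}$. It is bounded on $L^r$, and by the classical potential estimates it maps $\mathcal C^s$ to $\Lambda^{s+1}$. It remains to consider $V$.

By (3.5), the kernel of $V$ is bounded on $Z_z$ by a constant times
$$G_1+t^{-1}\,\mathbf 1_{\{t/4\le-\sigma(\zeta)\le t/2\}}\,G_0.$$
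This expression is bounded when $t\ge1/2$. By lemma 3.3, its integrals in $\zeta$ and in $z$ are uniformly bounded. Schur's test gives the $L^r$-estimates.

We claim that
$$|\nabla^kVf(z)|\lesssim t^{s+1/2-k}\,\|f\|_{\mathcal C^s}\tag{3.7}$$
for $k\ge1$ if $s=0$, and for $k>s+1$ if $s>0$. Normalize $\|f\|_{\mathcal C^s}=1$. We have
$$\nabla^kVf(z)=-\int_\zeta\bar\partial_\zeta\big(\theta_t\nabla_z^k(\chi\Omega_{01})\big)\wedge f,\tag{3.8}$$
and the kernel here is $\lesssim(|\sigma(\zeta)|+t)^{-1}G_k$. For $s=0$, the claim follows at once from (3.6).

Let $0<s<1$. Write $f=f'+f''$ with $f'=f*\psi_t$, so that $|\nabla f'|\lesssim t^{s-1}$ and $|f''|\lesssim t^s$. By the case $s=0$ of (3.6), the contribution of $f''$ to (3.8) is $\lesssim t^s\,t^{1/2-k}$. In the contribution of $f'$ we move $\bar\partial_\zeta$ onto $f'$. The case $s=1$ of (3.6) then bounds it by $t^{s-1}\,t^{3/2-k}$.

Let $s\ge1$. The form $\bar\partial f$ is of class $\mathcal C^{s-1}$ and vanishes on $D$. Hence $|\bar\partial f|\lesssim\sigma^{s-1}$ outside $\overline D$. We move $\bar\partial_\zeta$ onto $f$ in (3.8) and apply (3.5) and (3.6). This proves (3.7).

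We conclude by the Hardy–Littlewood lemma, in the following form. Let $k>a>0$, with $k$ an integer. If the derivatives of $w$ of order at most $k$ are bounded by $1$ on $\{\sigma\le-1/2\}$, and $|\nabla^kw|\le|\sigma|^{a-k}$ on $D$, then $\|w\|_{\Lambda^a(D)}\lesssim1$. The lemma is proved by Taylor expansion from points shifted into the domain, so its constant depends only on the local geometry of $\partial D$. We apply it to $w=Vf$ and $a=s+1/2$. The bounds on $\{\sigma\le-1/2\}$ come from the $L^\infty$-estimate and the case $s=0$ of (3.7). ♠

*Proof of theorem 1.1.* By lemma 3.1, $Ru=u-\bar\partial Hu$ is $\bar\partial$-closed. Thus $R$ acts on the Banach space of $\bar\partial$-closed $(0,q)$-forms in $L^r(D)$, with norm at most $1/2$. Put
$$u'=(I-R)^{-1}u=\sum_{j\ge0}R^ju,\qquad Su=Hu'.$$
Then $\bar\partial Su=(I-R)u'=u$ and $\|u'\|_{L^r}\le2\|u\|_{L^r}$. Since $u'=u+Ru'$, lemma 3.2 also gives $\|u'\|_{\mathcal C^s}\lesssim\|u\|_{\mathcal C^s}$. Lemma 3.4 completes the proof. ♠

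*Remark.* Fix $c<1$. For small $\delta$, the set $\{d<c\}$ stays a fixed distance away from $\partial D$. On this set $Su$ is the sum of two terms. One is the convolution of $u$ with the Bochner–Martinelli kernel, cut off at a smaller distance. The other has all its derivatives bounded by constants times $\|u\|_{L^\infty}$. This gives (1.1) for $S_\delta u$.

*Proof of corollary 1.3.* We work on $D$ and set $w=\operatorname{osc}(\nabla^{l+1}v_0,1)$. Choose a maximal $\frac14$-separated set $\{a_j\}\subset M_\delta$. Choose a partition of unity $\{\phi_j\}$ on $D$, subordinate to the balls $B(a_j,2)$, with uniformly bounded derivatives.

By lemma 2.1, the set $D\cap B(a_j,5)$ contains $B(a_j,1/2)$ and is starshaped with respect to $a_j$. Let $T_j$ be the Taylor polynomial of $v_0$ of degree $l+1$ at $a_j$. Then $v_0-T_j$ has $\mathcal C^{l+1}$-norm $\lesssim w$ on that set. Hence $v_1=\sum\phi_jT_j$ satisfies $\|v_0-v_1\|_{\mathcal C^{l+1}(D)}\lesssim w$.

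If $|a_j-a_k|<4$, the polynomial forms $\bar\partial T_j$ and $T_j-T_k$ are $\lesssim\|u\|_{L^\infty}+w$ on $B(a_k,1/2)$. Their degrees are bounded, so all their derivatives satisfy the same estimate on $B(a_k,2)$. On $D\cap B(a_k,2)$ we have
$$\bar\partial v_1=\sum_j\phi_j\,\bar\partial T_j+\sum_j\bar\partial\phi_j\wedge(T_j-T_k).$$
Thus $\|\bar\partial v_1\|_{\mathcal C^{l+1}(D)}\lesssim\|u\|_{L^\infty}+w$. The form $v=v_0-v_1+S\bar\partial v_1$ has the required properties. ♠

*Remarks on earlier work.* Integral kernels in thin tubes go back to Harvey and Wells [HaW] and Range and Siu [RS]; see also [BB]. The closest predecessor of theorem 1.1 is [FLØ].

On a fixed strongly pseudoconvex domain, the gain of half a derivative is due to Henkin and Romanov [HR], and the use of an extension operator to Lieb and Range [LR]. Gong [Go] used Stein's extension to obtain estimates of all orders for $\mathcal C^2$ boundaries. Gong and Lanzani [GL] treated strongly $\mathbf C$-linearly convex $\mathcal C^{1,1}$ domains. Yao [Y] obtained Sobolev and Hölder–Zygmund estimates of all real orders on $\mathcal C^{1,1}$ domains which are locally biholomorphic to such domains; he also corrects a parametrix by inverting an operator of the form $I-R$.

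Our local estimates follow the methods of these papers, which concern one fixed domain. What is added here is the uniformity as the tube collapses, the sharp choice of $D_\delta$, and the converse results below.

## 4. An obstruction. Proof of theorem 1.5.

The first lemma is a quantitative form of the classical fact that holomorphic functions extend across a generic concave edge.

**4.1 Lemma.** *Let $|z_0-a|=|z_0-b|=\delta$ and $|a-b|\le\delta$. Suppose that the distance $\mu$ from $b$ to the complex line through $z_0$ and $a$ is positive. Put*
$$\delta'=\delta-\frac{\mu^2}{200\,\delta},\qquad U=B(a,\delta')\cup B(b,\delta').$$
*If $w$ is sufficiently close to $z_0$, there are no holomorphic functions $f_j$ on $U$ with $\sum(z_j-w_j)f_j=1$.*

*Proof.* We may assume that $z_0=0$ and $\delta=1$. Write $b=\gamma a+\mu e$, where $|e|=1$, $\langle e,a\rangle=0$ and $|\gamma|\le1$. Put $h=\mu^2/20$, and for $\xi\in\mathbf C$, $|\xi|\le1$, define
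$$\alpha=h\Big(-\frac\xi2-\frac{\xi^2}4\Big),\qquad\beta=h\Big(\frac\xi2-\frac{\xi^2}4\Big),\qquad\varphi(\xi)=\alpha a+\frac{\beta-\bar\gamma\alpha}{\mu}\,e.$$
Then $\varphi(0)=0$, $\langle\varphi,a\rangle=\alpha$, $\langle\varphi,b\rangle=\beta$ and $|\varphi|^2\le5h^2/\mu^2$. For $|\xi|=1$ and $x=\operatorname{Re}\xi$,
$$\max\{\operatorname{Re}\alpha,\operatorname{Re}\beta\}=h\Big(\frac{|x|}2+\frac14-\frac{x^2}2\Big)\ge\frac h4.$$
Hence, for $|\xi|=1$,
$$\min\{|\varphi-a|^2,|\varphi-b|^2\}\le1+\frac{5h^2}{\mu^2}-\frac h2=1-\frac{\mu^2}{80}<\delta'^{\,2}.$$
So the disc $\varphi+w$ has its boundary in $U$ when $w$ is small.

The set $U$ is starshaped with respect to $c=(a+b)/2$. Therefore the discs $c+s(\varphi+w-c)$, $0<s\le1$, all have their boundaries in $U$, and they lie in $U$ for small $s$. By the continuity principle, the $f_j$ continue analytically along this family. The identity $\sum(z_j-w_j)f_j=1$ persists under continuation. It is absurd at the centre $w$ of the last disc. ♠

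The next lemma is the usual Koszul complex argument (compare [Hö]).

**4.2 Lemma.** *Let $U\subset\mathbf C^n$ be a bounded open set. Let $\mathcal F$ be a vector space of distributions on $U$ which contains the constants and is stable under multiplication by $\mathcal C^\infty(\mathbf C^n)$. Suppose that, for all $q\ge1$, every $\bar\partial$-closed $(0,q)$-form with coefficients in $\mathcal F$ is $\bar\partial$ of a form with coefficients in $\mathcal F$. Then for every $w\notin\overline U$ there are holomorphic functions $f_j$ on $U$ with $\sum(z_j-w_j)f_j=1$.*

*Proof.* Consider forms with values in the exterior algebra of $\mathbf C^n$. Let $\iota$ be contraction with $z-w$, which commutes with $\bar\partial$. Put $g=\overline{(z-w)}/|z-w|^2$, so that $\iota(g\wedge x)=x$ whenever $\iota x=0$.

Define $x_0=1$ and $x_{j+1}=\bar\partial(g\wedge x_j)$. By induction $\bar\partial x_j=0$ and $\iota x_j=0$. Moreover $x_n=\iota(g\wedge x_n)=0$ for degree reasons.

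We construct, by descending induction, $\bar\partial$-closed $(0,j)$-forms $y_j$ with values in $\bigwedge^{j+1}\mathbf C^n$ and coefficients in $\mathcal F$, such that $\iota y_j=x_j$. Start with $y_n=0$. Given $y_{j+1}$, solve $\bar\partial v=y_{j+1}$ and put $y_j=g\wedge x_j-\iota v$. The components of $y_0$ are the required functions. ♠

*Proof of theorem 1.5.* Let $f(x)=\int_0^{|x|}\omega(t)\,dt$. Choose a closed embedded curve $\gamma\subset\mathbf C$ of class $\mathcal C^{1,\omega}$ which near $0$ is the graph $\{x+if(x)\}$.

If $m=1$, put $M'=\gamma\times\{0\}\subset\mathbf C^2$ and $w_*=0$. If $m\ge2$, put $M'=\gamma\times S^1$ and $w_*=1$. Let $M=M'\times M''$, where $M''\subset\mathbf C^{n-2}$ is a product of circles and points, chosen so that $\dim M=m$. Then $M$ is totally real and of class $\mathcal C^{1,\omega}$.

For small $y>0$ let $z_0=(iy,w_*+y)$. Then $d_{M'}(z_0)^2=d_\gamma(iy)^2+y^2$. Given a small $\delta$, we can therefore choose $y\in[\delta/2,\delta]$ with $d_{M'}(z_0)=\delta$.

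Let $x\ge0$ minimize $x^2+(y-f(x))^2$; then $x\le y$. Since $f$ is even, both points
$$a=(-x+if(x),w_*),\qquad b=(x+if(x),w_*)$$
are at distance $\delta$ from $z_0$. For small $t>0$ we have $t\omega(t)/2\le f(t)\le t$, by concavity of $\omega$. The supremum defining $\lambda(y/2)$ involves only small $t$, so minimality gives
$$2yf(x)-x^2\ge\sup_t\big(y\,t\omega(t)-2t^2\big)=y\,\lambda(y/2)>0.$$
Thus $x>0$, and differentiation gives $x=(y-f(x))\,\omega(x)$. For small $\delta$ we have $f(x)\le y/2$ and $2x\le\delta$. It follows that
$$2yf(x)\le2yx\,\omega(x)\le4x^2,\qquad\text{and so}\qquad3x^2\ge y\,\lambda(y/2).$$
The distance from $b$ to the complex line through $z_0$ and $a$ is $\mu=2xy/\delta\ge x$. By (2.4),
$$\frac{\mu^2}{200\,\delta}\ge\frac{\lambda(\delta/4)}{1200}\ge\lambda(\delta/4800).\tag{4.1}$$

Take $w=z_0+(0,\epsilon)$, with $\epsilon>0$ so small that lemma 4.1 applies. Then $d_{M'}(w)>\delta$. Put $\xi=(z_1-w_1,z_2-w_2)$ and
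$$u=|\xi|^{-4}\big(\bar\xi_2\,d\bar z_1-\bar\xi_1\,d\bar z_2\big).$$
This form is smooth and $\bar\partial$-closed near $\overline{\mathcal T_\delta M}$.

Suppose that $u=\bar\partial v$ on $\mathcal T_{\delta-\lambda(\delta/4800)}M$. Then $v$ is smooth. Restrict it to $\mathbf C^2\times\{z''\}$ for some $z''\in M''$. By (4.1), the functions
$$f_1=\bar\xi_1|\xi|^{-2}-\xi_2v,\qquad f_2=\bar\xi_2|\xi|^{-2}+\xi_1v$$
are defined on the set $U$ of lemma 4.1. They are holomorphic and satisfy $\xi_1f_1+\xi_2f_2=1$, a contradiction. ♠

## 5. Proof of theorem 1.4.

In this section $M$ is a closed $\mathcal C^1$-submanifold and $n\ge2$. A point of $M$ nearest to $z$ will be called a *foot* of $z$. If $a$ is a foot of $z$, then $z-a\in N_a$. By (2.2) we may take $\delta_0$ so small that
$$|P_a(b-a)|\le|b-a|/10\qquad(a,b\in M,\ |b-a|\le2\delta_0).\tag{5.1}$$
If $a,b$ are feet of $z\in\mathcal T_{\delta_0}$, then $|b-a|^2=2(z-a)\cdot(b-a)$. Hence
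$$|b-a|\le d_M(z)/5.\tag{5.2}$$
Consider the following property:

$(*)$ *For each $z\in\mathcal T_{\delta_0}$, all feet of $z$ lie on one complex line through $z$.*

**5.1 Lemma.** *Suppose that for each $\delta<\delta_0$ the tube $\mathcal T_\delta$ satisfies the hypothesis of lemma 4.2 for some space $\mathcal F$. Then $(*)$ holds.*

*Proof.* Suppose that $z_0$ has feet $a,b$ violating $(*)$, and let $\delta=d_M(z_0)$. By (5.2), $(z_0-a)\cdot(z_0-c)>0$ for every foot $c$ of $z_0$. So $d_M$ increases when $z_0$ moves in the direction $z_0-a$. There are therefore points $w\notin\overline{\mathcal T}_\delta$ arbitrarily close to $z_0$. Since $B(a,\delta)\cup B(b,\delta)\subset\mathcal T_\delta$, lemmas 4.1 and 4.2 contradict each other. ♠

The main step is the following.

**5.2 Proposition.** *If $M$ is totally real and satisfies $(*)$, then every point of $\mathcal T_{\delta_0}$ has exactly one foot.*

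For $a\in M$ and a unit vector $\nu\in N_a$, put
$$\tau(a,\nu)=\sup\{s\ge0:d_M(a+s\nu)=s\}.$$
We shall use two results of Federer [Fe, Theorems 4.8(6) and 4.18].

(F1) If $0<\tau(a,\nu)<\infty$, then $a+\tau(a,\nu)\nu$ is a limit of points having more than one foot.

(F2) If every point of $\mathcal T_{\delta_0}$ has exactly one foot, then $|P_a(b-a)|\le|b-a|^2/(2\delta_0)$ for all $a,b\in M$.

Recall that $T_aM$ is *Lagrangian* if $iN_a=T_aM$. The form $\Theta=\frac i2\partial\bar\partial|z|^2$ vanishes on such a plane.

We prove proposition 5.2 in three lemmas, keeping its hypotheses throughout. The first shows that multiple feet can only be Lagrangian points. The second shows that multiple feet force a complex hypersurface into the boundary of a tube. The third shows that these two facts are incompatible.

**5.3 Lemma.** *If $z\in\mathcal T_{\delta_0}$ has more than one foot, then $T_aM$ is Lagrangian at each foot $a$ of $z$.*

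*Proof.* We begin with two observations about a unit normal $\nu$ at a point $a$ such that $i\nu\notin T_aM$. Since $\nu\perp T_aM$, this condition means that $\mathbf C\nu\cap T_aM=\{0\}$.

(i) *If $0<\tau(a,\nu)<\delta_0$, then $a+\tau(a,\nu)\nu$ has a foot $b\ne a$.*

By (F1), this point is a limit of points $z_j$ with feet $a_j\ne b_j$. If $a$ were its only foot, then $a_j,b_j\to a$. By $(*)$, $b_j-a_j\in\mathbf C(z_j-a_j)$. The directions of these chords would then accumulate at a unit vector in $\mathbf C\nu\cap T_aM$, which is impossible.

(ii) *We have $\tau(a,\nu)>0$.*

Let $a_j$ be a foot of $z_j=a+\nu/j$. Since $|a_j-a|^2\le2\nu\cdot(a_j-a)/j$, (2.2) gives $|a_j-a|=o(1/j)$. Hence $\nu_j=(z_j-a_j)/|z_j-a_j|$ tends to $\nu$. Also $\tau_j=\tau(a_j,\nu_j)>0$, and $i\nu_j\notin T_{a_j}M$ for large $j$.

Suppose that $\tau_j\to0$ along a subsequence. Then (i) and $(*)$ give points $b_j\ne a_j$ in $M$ with $b_j\to a$ and $b_j-a_j\in\mathbf C\nu_j$. This is impossible, as before. So $\tau_j\ge s>0$ for large $j$, and $d_M(a+s\nu)=\lim d_M(a_j+s\nu_j)=s$.

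Now suppose that $T_aM$ is not Lagrangian. We shall show that $\tau(a,\nu)\ge\delta_0$ for every unit normal $\nu$. This proves the lemma, since the normal ray from $a$ cannot minimize the distance beyond a point having a second foot.

The operator $A\nu=P_a(i\nu)$ on $N_a$ is skew-symmetric, and $A\nu=0$ exactly when $i\nu\in T_aM$. We have $A\ne0$, for otherwise $iN_a\subset T_aM$, with equality because $m\le n$. Define
$$h(y)=\sup_{b\in M\setminus\{a\}}\frac{2\,y\cdot(b-a)}{|b-a|^2},\qquad y\in N_a.$$
For unit $\nu$ and $s>0$, the equality $d_M(a+s\nu)=s$ is equivalent to $s\,h(\nu)\le1$. By (ii), $h$ is finite outside $\ker A$. Since $h$ is sublinear, it is finite everywhere, and hence continuous.

Fix $c>0$ such that the compact set $\Sigma_c=\{\nu\in N_a:|\nu|=1,\ |A\nu|=c\}$ is nonempty. Let $h$ attain its maximum on $\Sigma_c$ at $\nu$, and suppose that $h(\nu)>1/\delta_0$. Then $\tau=\tau(a,\nu)=1/h(\nu)$ lies in $(0,\delta_0)$.

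By (i) and $(*)$, the point $a+\tau\nu$ has a foot $b=a+\xi\nu$ with $\xi\in\mathbf C\setminus\{0\}$. As $|\xi|^2=2\tau\operatorname{Re}\xi$, we get
$$\frac{2(b-a)}{|b-a|^2}=h(\nu)\,(1+i\beta)\,\nu$$
for some $\beta\in\mathbf R$. By (5.1) the chord $b-a$ is not normal at $a$, so $\beta\ne0$. The curve $e^{sA}\nu$ stays in $\Sigma_c$, and
$$h(e^{sA}\nu)\ge h(\nu)\;e^{sA}\nu\cdot(\nu+\beta A\nu)=h(\nu)\big(1+s\beta c^2+O(s^2)\big).$$
This contradicts maximality. Thus $h\le1/\delta_0$ on every $\Sigma_c$, and by continuity on the whole unit sphere of $N_a$. ♠

**5.4 Lemma.** *If some point of $\mathcal T_{\delta_0}$ has more than one foot, then there are $0<\delta<\delta_0$ and a local complex hypersurface $X\subset\{d_M=\delta\}$, each point of which has more than one foot.*

*Proof.* Let $z_0$ be such a point. By $(*)$ and (5.2), its feet lie on a short arc of a circle centred at $z_0$ in a complex line. We take the arc so that its endpoints $a\ne b$ are feet. Put
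$$y_s=z_0-\tfrac12(a+b)+s(b-a),\qquad|s|\le s_0,$$
with $s_0>0$ small. On the arc, the function $c\mapsto y_s\cdot c$ attains its maximum only at $a$ if $s<0$, only at $b$ if $s>0$, and only at $a$ and $b$ if $s=0$.

Let $c'$ be a foot of $z_0+\epsilon y_s$, with $\epsilon>0$, and let $c$ be a foot of $z_0$. Subtracting the inequalities
$$|z_0+\epsilon y_s-c'|^2\le|z_0+\epsilon y_s-c|^2,\qquad|z_0-c'|^2\ge|z_0-c|^2,$$
we get $y_s\cdot c'\ge y_s\cdot c$. Hence, as $\epsilon\to0$, the feet of $z_0+\epsilon y_s$ approach $\{a,b\}$, uniformly in $s$. They approach $a$ for $s=-s_0$, and $b$ for $s=s_0$.

Let $M_a$ and $M_b$ be the closed $\varrho$-neighborhoods of $a$ and $b$ in $M$, with $\varrho$ small. Let $d_a$ and $d_b$ be the distances to these sets. Since $[-s_0,s_0]$ is connected, there is a point $z_1\in B(z_0,\varrho)\cap\mathcal T_{\delta_0}$ having feet in both $M_a$ and $M_b$, with all its feet in the relative interior of $M_a\cup M_b$. Near $z_1$ we have $d_M=\min\{d_a,d_b\}$. Put $\delta=d_M(z_1)$, and let $X$ be the set $\{d_a=d_b=\delta\}$ near $z_1$.

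Let $\Pi$ be the orthogonal projection onto the complex hyperplane perpendicular to $z_0-a$. On $B(z_0,\varrho)$, the differential of the Lipschitz map $(\Pi,d_a^2,d_b^2)$ is almost everywhere within $O(\varrho)$ of the invertible linear map
$$h\mapsto\big(\Pi h,\ 2(z_0-a)\cdot h,\ 2(z_0-b)\cdot h\big).$$
For small $\varrho$, this Lipschitz map is therefore a bi-Lipschitz homeomorphism onto an open set. So $X$ is the graph of a complex-valued Lipschitz function over an open subset of the hyperplane.

Let $z\in X$ be a point where the graph is differentiable, and let $a'\in M_a$ and $b'\in M_b$ be feet of $z$. The distances to $a'$ and to $b'$ attain their minima on $X$ at $z$. Hence $T_zX$ is orthogonal to $z-a'$ and $z-b'$. By $(*)$ and (5.2), the real span of these two vectors is a complex line. Thus $T_zX$ is a complex hyperplane. The Lipschitz function satisfies the Cauchy–Riemann equations almost everywhere, and so it is holomorphic. ♠

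**5.5 Lemma.** *There is no hypersurface $X$ as in lemma 5.4.*

*Proof.* After shrinking, $X$ is a coordinate ball defined by a holomorphic equation $\phi=0$, and $g=(\partial\phi/\partial z_j)_j$ has no zeros on $X$. The vector $\mathbf n=\bar g/|g|$ is a unit normal to $X$. Define the smooth map
$$G\colon X\times\mathbf R\to\mathbf C^n,\qquad G(z,\vartheta)=z+\delta e^{i\vartheta}\mathbf n(z),$$
and let $\pi\colon X\times\mathbf R\to X$ be the projection.

Put $Y=G^{-1}(M)$. If $a$ is a foot of $z\in X$, then $z-a\perp T_zX$, so $a=G(z,\vartheta)$ for some $\vartheta$. Therefore
$$\pi(Y)=X.\tag{5.3}$$
Conversely, if $(z,\vartheta)\in Y$, then $G(z,\vartheta)$ is a foot of $z$. By lemma 5.3, $M$ has a Lagrangian tangent plane at that point. In particular $m=n$.

We compute $G^*\Theta$, using $\Theta=\frac12\,d\operatorname{Im}\sum\bar z_j\,dz_j$. On $X$ we have
$$\sum\bar{\mathbf n}_j\,dz_j=0,\qquad\sum\bar{\mathbf n}_j\,d\mathbf n_j=\tfrac12(\bar\partial-\partial)\log|g|^2.$$
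Consequently, modulo exact forms,
$$G^*\Big(\operatorname{Im}\sum\bar z_j\,dz_j\Big)=\operatorname{Im}\sum\bar z_j\,dz_j+\frac{\delta^2}{2i}(\bar\partial-\partial)\log|g|^2.$$
It follows that
$$G^*\Theta=\pi^*\Xi,\qquad\Xi=\tfrac i2\,\partial\bar\partial\big(|z|^2-\delta^2\log|g|^2\big)\big|_X.\tag{5.4}$$

The form $\Xi$ does not vanish identically. We see this by a rank argument of the kind introduced by Calabi [Ca]. If $\Xi=0$, there is a holomorphic function $k$ on $X$ with $e^{|z|^2/\delta^2}=\sum_{j=1}^n|e^kg_j|^2$. Polarization gives
$$e^{\langle z,w\rangle/\delta^2}=\sum_{j=1}^n(e^kg_j)(z)\,\overline{(e^kg_j)(w)}\qquad(z,w\in X).$$
Since $n\ge2$, we may choose distinct points $z^0,\dots,z^n\in X$. The identity shows that the matrix $\big(e^{\langle z^i,z^j\rangle/\delta^2}\big)$ has rank at most $n$. But this is the Gram matrix, in the Fock space, of $n+1$ linearly independent exponential functions on $\mathbf C^n$. It is therefore positive definite, a contradiction.

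Shrinking $X$ again, we may assume that $\Xi$ has no zeros. Fix a point of $Y$, and let $\Psi$ be a local $\mathcal C^1$ defining map for $M$ near its image, with values in $\mathbf R^n$. Near the fixed point, $Y=\{\Psi\circ G=0\}$.

At each point of $Y$, the differential $dG$ maps $\ker d(\Psi\circ G)$ into a Lagrangian plane. So $\pi^*\Xi$ vanishes on this kernel, by (5.4). As $\Xi\ne0$, we conclude:
$$d\pi\ \text{ does not map }\ \ker d(\Psi\circ G)\ \text{ onto the tangent space of }X.\tag{5.5}$$
In particular some component of $\Psi\circ G$ has nonzero differential. Hence $Y$ is locally contained in a $\mathcal C^1$-hypersurface $Z\subset X\times\mathbf R$, and $\dim_{\mathbf R}Z=\dim_{\mathbf R}X$.

The differential of a $\mathcal C^1$-map vanishes almost everywhere on its zero set. Thus at almost every point of $Y$, with respect to the measure on $Z$, we have $TZ\subset\ker d(\Psi\circ G)$. By (5.5), the Jacobian of $\pi|_Z$ vanishes at these points. The area formula, applied on countably many such pieces, shows that $\pi(Y)$ has measure zero in $X$. This contradicts (5.3). ♠

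Lemmas 5.4 and 5.5 prove proposition 5.2.

*Proof of theorem 1.4.* Condition (c) implies (a) and (b), by theorem 1.1 and corollary 1.2 (a).

Assume (a). We first show that $M$ is totally real. If not, we may assume that $0\in M$ and that $T_0M$ contains the $z_1$-axis. For any fixed $R$, the disc $\{|z_1|\le R\delta\}$ in this axis lies in $\mathcal T_\delta$ when $\delta$ is small. If $\bar\partial v=d\bar z_1$, then $v-\bar z_1$ is holomorphic, and
$$\int_{|z_1|=R\delta}v\,dz_1=2\pi iR^2\delta^2.$$
Hence $\|v\|_{L^\infty(\mathcal T_\delta)}\ge R\delta$, which contradicts (a) for $R>C$. So $M$ is totally real. Lemma 5.1 with $\mathcal F=L^\infty(\mathcal T_\delta)$ gives $(*)$ for small $\delta_0$.

If (b) holds, the $\bar\partial$-equation is solvable in $\mathcal F=\mathcal C^\infty(\mathcal T_\delta)$, and lemma 5.1 again gives $(*)$.

In both cases proposition 5.2 and (F2) yield $|P_a(b-a)|\le|b-a|^2/(2\delta_0)$ for all $a,b\in M$. Write $M$ locally as the graph of a $\mathcal C^1$-map $F$. The inequality says that
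$$|F(x')-F(x)-DF(x)(x'-x)|\le C|x'-x|^2.$$
Applying this at two base points $x,x'$, with a common third point ranging over a ball of radius $|x-x'|$, we get $|DF(x)-DF(x')|\le C'|x-x'|$. Thus $M$ is of class $\mathcal C^{1,1}$. ♠

*Remark.* The proof allows any space $\mathcal F$ as in lemma 4.2. Suppose that $n\ge2$ and that $M$ is closed and totally real, but not of class $\mathcal C^{1,1}$. Then there are arbitrarily small $\delta$ for which the $\bar\partial$-equation on $\mathcal T_\delta$ fails to be solvable in each of the spaces $L^r$, $\mathcal C^s$ and $\mathcal C^\infty$, in some positive degree.
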